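\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ent}{Ent}

\title{Independent sets in three-uniform hypergraphs\\ with tripartite tight components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{Ramsey number} $r(\F,K_n^{(3)})$ of a family $\F$ of $3$-uniform hypergraphs is the least $N$ such that every $3$-uniform hypergraph on $N$ vertices contains a member of $\F$ or an independent set of size $n$.

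\medskip\noindent
Let $\HH$ be the family of tightly connected $3$-uniform hypergraphs that are not tripartite. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu proved that $r(\HH,K_n^{(3)})$ lies between $2^{\Omega(n^{2/3})}$ and $2^{O(n)}$, and suspected that the upper bound is the truth. We show that it is not, by proving $r(\HH,K_n^{(3)})\le 2^{O(n/\log n)}$. When the clique is replaced by a complete tripartite hypergraph, we save a power of $n$ in the exponent.

\medskip\noindent
The proof turns the hypergraph into a colouring of pairs, as does the approach of Kam\v{c}ev, Letzter and Pokrovskiy to the Tur\'an problem for tight cycles.
\end{abstract}

\section{Introduction}

For a family $\F$ of $3$-uniform hypergraphs (\emph{$3$-graphs}) and a $3$-graph $K$, the \emph{Ramsey number} $r(\F,K)$ is the least $N$ such that every $N$-vertex $3$-graph contains a member of $\F$ or has a copy of $K$ in its complement. In the off-diagonal problem, $\F$ is fixed and $K$ is the clique $K_n^{(3)}$. The analogous numbers for graphs are at most polynomial in $n$, but for $3$-graphs they can be much larger. For the $3$-graph $K_4^-$ with four vertices and three edges, Erd\H{o}s and Hajnal~\cite{EH} proved $r(K_4^-,K_n^{(3)})\le 2^{O(n\log n)}$, and Fox and He~\cite{FH} proved a matching lower bound. The same lower bound holds for tight cycles of length not divisible by three~\cite{CFG}.

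A $3$-graph is \emph{tightly connected} if any two of its edges are joined by a sequence of edges in which consecutive members share two vertices. Its \emph{tight components} are its maximal tightly connected subgraphs. Write $\HH$ for the family of all tightly connected $3$-graphs that are not tripartite. This family includes the examples above, and a $3$-graph avoids it exactly when each of its tight components is tripartite. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu~\cite{CFGY} proved that
\begin{equation}\label{eq:known}
2^{\Omega(n^{2/3})}\le r(\HH,K_n^{(3)})\le 2^{O(n)}.
\end{equation}
For the upper bound, note that all links are bipartite, so one can repeatedly pick a vertex and pass to the larger side of its link. The lower bound comes from the following construction.

\begin{example}[\cite{CFGY}]
Take $N$ words in $\{1,2,3\}^\ell$, with $\ell=O(\log N)$, any three of which have three different letters in at least $\ell/100$ coordinates. Colour each pair of words by a random coordinate in which they differ, and let the edges be the monochromatic triples. Each tight component has a single colour, and that coordinate is a tripartition of it. With positive probability, the independence number is $O((\log N)^{3/2})$.
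\end{example}

In \cite[Section 4]{CFGY} they posed the problem of finding the growth rate in \eqref{eq:known}, and suspected that the following question has a positive answer.

\begin{question}\label{q:main}
Is $r(\HH,K_n^{(3)})=2^{\Theta(n)}$?
\end{question}

Our main result answers it in the negative.

\begin{theorem}\label{thm:main}
$r(\HH,K_n^{(3)})\le 2^{O(n/\log n)}$.
\end{theorem}

Equivalently, an $N$-vertex $3$-graph with tripartite tight components has an independent set of size $\Omega(\log N\log\log N)$. We know of no earlier improvement on the upper bound in \eqref{eq:known}. Theorem~\ref{thm:main} does not determine the growth rate. In particular, it falls short of the bound $2^{O(n^{1-\varepsilon})}$, a possibility also raised in \cite{CFGY}. We do obtain a bound of that form for the complete tripartite $3$-graph $K^{(3)}_{n,n,n}$.

\begin{theorem}\label{thm:tripartite}
$r(\HH,K_{n,n,n}^{(3)})\le 2^{O(n^{25/26})}$.
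\end{theorem}

Our reduction to a colouring of pairs resembles an idea of Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP}. If a $3$-graph has no closed tight walk of length not divisible by three, then labels can be carried consistently along tight walks. This gives a colouring of the pairs of vertices, and an extremal problem for hypergraphs becomes a problem about coloured complete graphs. They used this to find the Tur\'an density of long tight cycles. Here, colouring pairs by their tight components leads to a Ramsey problem for colourings with tripartite colour classes.

\subsection*{Related results}

The colouring method of \cite{KLP} was adapted to tight cycles minus an edge by Balogh and Luo~\cite{BL}, and to all uniformities by Sankar~\cite{San}. Ascoli, He and Yu~\cite{AHY} solved the Tur\'an problem for $\HH$, also by colouring pairs according to their tight components. Together with the lower bound in \eqref{eq:known}, this settled a conjecture from \cite{EH}. Extensions of that lower bound to Erd\H{o}s--Rogers functions appear in \cite{HN,DL}.

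The main conjecture of \cite{CFGY}, which describes the $3$-graphs with polynomial off-diagonal Ramsey number, was proved by Gishboliner, Hajebi and Li~\cite{GHL}; see \cite{Haj} for higher uniformities. Quasipolynomial growth is also known to occur~\cite{HNPV,CHNP}, although \eqref{eq:known} rules it out for members of $\HH$.

\section{Proof overview}\label{sec:overview}

A \emph{pseudopath} of length $\ell\ge2$ in a $3$-graph is a sequence $v_0\dots v_\ell$ of vertices, with repetitions allowed, in which every three consecutive terms form an edge. We call it \emph{closed} if $v_0=v_\ell$. A closed pseudopath is thus a homomorphic image of a tight cycle minus an edge.

\begin{definition}
A \emph{tripartite colouring} of a set $V$ is a colouring $\chi$ of its pairs, with any number of colours, together with a map $f_c\colon V\to\mathbb Z_3$ for each colour $c$, such that $f_c(x)\ne f_c(y)$ whenever $\chi(xy)=c$. A \emph{triangle} always means three vertices whose three pairs have the same colour.
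\end{definition}

The following is the counterpart, for our problem, of the colouring theorem in \cite{KLP}.

\begin{proposition}\label{prop:colouring}
For a $3$-graph $G$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ contains no member of $\HH$.
\item Every closed pseudopath in $G$ has length divisible by three.
\item $V(G)$ has a tripartite colouring in which every edge of $G$ is a triangle.
\end{enumerate}
\end{proposition}

From now on, we fix a tripartite colouring of a set of $N$ vertices, where $N$ is sufficiently large, and put $L=\log N$. Here $\log$ has base two and $\ln$ is the natural logarithm. We do not optimise any constants. By Proposition~\ref{prop:colouring}, Theorem~\ref{thm:main} reduces to the next statement.

\begin{theorem}\label{thm:coloured}
There is a set of $\Omega(L\log L)$ vertices that contains no triangle.
\end{theorem}

The set will be spread over $m$ parts, where $m$ is a small power of $L$. We first deal with triangles that meet three parts. In Section~\ref{sec:sparse} we find parts between which the density of triangles is well below $1/L$.

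\begin{lemma}\label{lem:sparse}
Let $3\le m\le L^{0.002}$. There are disjoint sets $U_1,\dots,U_m$, each of size at least $\sqrt N$, such that a uniformly random element of $U_1\times\dots\times U_m$ contains at most $L^{-1.1}$ triangles in expectation.
\end{lemma}

At this density, many more than $L$ vertices can be chosen with no triangle across three parts. This is proved in Section~\ref{sec:blowup}.

\begin{lemma}\label{lem:blowup}
Let $U_1,\dots,U_m$ be as in Lemma~\ref{lem:sparse}, and let $R$ be a positive integer with $mR\le L^{1.04}$. For at least a $2^{-mRL^{0.99}}$ proportion of all $(Y_1,\dots,Y_m)\in U_1^R\times\dots\times U_m^R$, the $mR$ vertices are distinct and no triangle meets three of the $Y_j$.
\end{lemma}

Taking $m=3$ and $R=n$ in these lemmas gives Theorem~\ref{thm:tripartite}.

In Section~\ref{sec:blocks} we handle triangles with at least two vertices in one part, by replacing the $Y_j$ with structured sets one at a time. Each new vertex $x$ sends essentially one colour to the vertices that follow it in its own part. Hence it conflicts only with outside vertices to which it also sends that colour, and we can arrange that these form an $O(1/L)$ proportion of all outside vertices.

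After $O(L)$ steps, such conflicts could destroy every vertex chosen earlier. We therefore choose a \emph{bag} of $b$ interchangeable candidates in place of each vertex, where $b$ is a small power of $L$, and make sure that each step destroys at most one candidate per bag. Bags then shrink geometrically on average, and half of them survive $\Omega(L\log b)$ steps. The logarithm arises much as it does in the box game of Chv\'atal and Erd\H{o}s~\cite{CE}.

\section{Finding a tripartite colouring}\label{sec:colouring}

The next proof follows the propagation arguments of \cite{KLP,San}.

\begin{proof}[Proof of Proposition~\ref{prop:colouring}]
If (iii) holds, then all edges of a tightly connected subgraph have the same colour $c$, and $f_c$ is a tripartition of that subgraph. This gives (i).

If (i) holds, then the edges of a pseudopath $v_0\dots v_\ell$ form a tripartite $3$-graph. The vertices $v_i$ and $v_j$ lie in the same class exactly when $3\mid i-j$, which gives (ii).

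Suppose that (ii) holds. In a tight component $C$, fix an edge and order its vertices. Call an ordered edge \emph{reachable} if it can be obtained from this one by changing one coordinate at a time, passing only through edges. Every edge of $C$ has a reachable ordering. Any two reachable ordered edges are joined by a sequence $e_0,\dots,e_s$ of ordered edges in which consecutive members differ in one coordinate. The concatenation $e_0e_1\dots e_s$ is a pseudopath, because any three consecutive terms form one of the $e_k$. By (ii), no vertex appears in different coordinates of $e_0$ and $e_s$.

We may therefore let $f_C(v)$ be the coordinate in which $v$ appears in reachable ordered edges, and extend $f_C$ arbitrarily to vertices outside $C$. Give colour $C$ to all pairs covered by edges of $C$. Give every remaining pair a colour of its own, with any map that separates its two vertices. This proves (iii).
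\end{proof}

We record two ways of using the maps $f_c$. The second is the classical argument of Hansel~\cite{Han} and of Katona and Szemer\'edi~\cite{KS}.

\begin{lemma}\label{lem:basic}
Let $W$ be a set of vertices.
\begin{enumerate}[label=\rm(\alph*)]
\item For each $v\notin W$ there is $W'\subseteq W$ with $|W'|\ge|W|/2$ such that no pair in $W'$ forms a triangle with $v$.
\item If each $x\in W$ has a list $\Lambda(x)$ of at most $k$ colours, then there is $W'\subseteq W$ with $|W'|\ge3^{-k}|W|$ such that $\chi(xy)\notin\Lambda(x)\cap\Lambda(y)$ for all distinct $x,y\in W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $W$ by the value of $f_c(x)-f_c(v)\in\{1,2\}$, where $c=\chi(vx)$. For (b), choose $\xi_c\in\mathbb Z_3$ independently and uniformly for each colour $c$, and keep $x$ if $f_c(x)=\xi_c$ for all $c\in\Lambda(x)$.
\end{proof}

\section{Reducing the density of triangles}\label{sec:sparse}

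A \emph{box} is a product of non-empty vertex sets, and $\E_\Omega$ denotes the average over a box $\Omega$. For a sub-box $\Omega$ of a given box $\Omega_0$, put $\cost(\Omega)=\log(|\Omega_0|/|\Omega|)$. If $\Omega$ is partitioned into boxes $\Omega_j$ of relative sizes $u_j$, then
\begin{equation}\label{eq:entropy}
\sum_j u_j\cost(\Omega_j)=\cost(\Omega)+\Ent,
\end{equation}
where $\Ent=\sum_j u_j\log(1/u_j)$ is the entropy of the partition.

We create the parts one at a time by splitting a reservoir $A$. The next lemma prepares $A$ for a split. The function $g$ will record the triangles among the existing parts.

\begin{lemma}\label{lem:split}
Let $1\le i\le m\le L^{0.002}$, and let $U_1,\dots,U_i,A$ be disjoint non-empty sets. Let $g$ be a non-negative function on $U_1\times\dots\times U_i\times A$ with average at most $\mu$, where $\mu>0$. Then there are subsets $U_h'\subseteq U_h$ and $A'\subseteq A$, each of relative size at least $2^{-L/(4m)}$, with the following properties.
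\begin{enumerate}[label=\rm(\alph*)]
\item The average of $g$ over $U_1'\times\dots\times U_i'\times A'$ is at most $(1+1/m)\mu$.
\item For each $h\le i$, at most an $L^{-1.2}$ proportion of $A'\times A'\times U_h'$ consists of triangles.
\end{enumerate}
\end{lemma}

The proof begins with a density increment, phrased as a minimisation, and continues with a form of dependent random choice (see \cite{FS}).

\begin{proof}
We may assume that $\mu=1$. Call a colour $c$ \emph{active} on a set if $f_c$ is not constant on that set. For a sub-box $\Omega$ of the given box and $(z_1,\dots,z_i,x)\in\Omega$, let $\alpha_\Omega(z_1,\dots,z_i,x)$ count the indices $h$ for which $\chi(xz_h)$ is active on the last factor of $\Omega$. Choose $\Omega$ to minimise
\[
\E_\Omega\, g+\frac1{10m^2}\,\E_\Omega\,\alpha_\Omega+\frac{20m}{L}\cost(\Omega).
\]
The minimum is at most $1+1/(10m)$. Hence $\E_\Omega\, g\le1+1/(10m)$ and $\cost(\Omega)\le L/(10m)$. Rename the factors of $\Omega$ as $U_1,\dots,U_i,A$. From now on, ``active'' on its own means active on $A$. Note that every pair inside $A$ has an active colour.

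Consider any $h\le i$ and any partition of $\Omega$ into boxes. Suppose that, for a proportion $q$ of the points of $\Omega$, the colour $\chi(xz_h)$ is active on $A$ but not on the last factor of the box containing that point. Passing to a subset never makes a colour active. So averaging over the boxes, and using \eqref{eq:entropy} and minimality, gives
\begin{equation}\label{eq:minimal}
q\le\frac{200m^3}{L}\Ent\le L^{-0.99}\Ent.
\end{equation}

Let $k=\lceil L^{1/4}\rceil$. For each $h\le i$ and $l\le k$, choose an \emph{anchor}, consisting of a vertex $z_{h,l}\in U_h$ and a map $\phi_{h,l}$ from the set of colours to $\{1,\dots,\lceil L\rceil\}$. All these choices are uniform and independent. Partition $A$ into \emph{cells} according to the values $\phi_{h,l}(\chi(xz_{h,l}))$. There are at most $(2L)^{km}$ cells. Choose $x\in A$ uniformly, let $P$ be its cell, and choose $y\in P$ uniformly.

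Fix $h\le i$, and choose $z\in U_h$ uniformly and independently. Call a colour \emph{popular} if it appears on at least an $L^{-6}$ proportion of $P\times U_h$. Each cell has at most $L^6$ popular colours. Let $\sigma(x,z)$ be the proportion of $P$ that is joined to $z$ in colour $\chi(xz)$. When $\chi(xz)$ is both active and popular, we say that $(x,z)$ is
\begin{itemize}
\item \emph{heavy} if $\sigma(x,z)>L^{-0.98}$;
\item \emph{anchored} if $\chi(xz)=\chi(xz_{h,l})$ for some $l\le k$.
\end{itemize}

\begin{claim}\label{cl:heavy}
For every choice of the anchors, $(x,z)$ is heavy or anchored with probability at most $2L^{-0.73}$.
\end{claim}

\begin{proof}
Call this probability $q$. Partition $\Omega$ by revealing the following data in order, where $z$ is the $U_h$-coordinate.
\begin{enumerate}[label=(\arabic*)]
\item The cell $P$.
\item The popular colours $c$ among $\chi(xz_{h,1}),\dots,\chi(xz_{h,k})$, with the values $f_c(x)$.
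\item The active popular colours that join $z$ to more than $L^{-0.98}|P|$ vertices of $P$.
\item The values $f_c(x)$ for the colours $c$ in (3).
\end{enumerate}
Given the previous items, each item depends only on $x$ or only on $z$. So this is a partition into boxes.

The expected number of colours in (3) is at most $L^{0.98}q$. Given $P$, items (3) and (4) can be written with one symbol per colour and an end marker, using an alphabet of size at most $3L^6+1$. Item (2) takes at most $(3L^6+1)^k$ values. Therefore
\[
\Ent\le km\log(2L)+(k+1+L^{0.98}q)\log(3L^6+1)\le L^{0.26}+7qL^{0.98}\log L.
\]
If $(x,z)$ is heavy or anchored, then $f_{\chi(xz)}$ is constant on the last factor of its box. Thus \eqref{eq:minimal} gives $q\le L^{-0.73}+q/2$.
\end{proof}

\begin{claim}\label{cl:light}
With probability at most $2L^{-1.23}$, all of the following hold: $xyz$ is a triangle, $\sigma(x,z)\le L^{-0.98}$, and $\chi(xz)\ne\chi(xz_{h,l})$ for every $l\le k$.
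\end{claim}

\begin{proof}
Call this probability $\pi$. Add one more anchor, with vertex $z_{h,k+1}=z$ and a new random map $\phi$. Let $P^+\subseteq P$ be the cell of $x$ in the refined partition, and choose $y^+\in P^+$ uniformly. For $l\le k+1$, let $E_l$ be the event that $y^+\ne x$ and $l$ is the unique index with $\chi(xz_{h,l})=\chi(xy^+)$. These events are disjoint. They are also equally likely, since the $k+1$ anchors from $U_h$ are exchangeable. Hence $\Pr(E_{k+1})\le1/k$.

Now condition on the original anchors and on $x$ and $z$, and suppose that the last two conditions of the claim hold. Let $Q$ be the set of vertices in $P$ that form a triangle with $x$ and $z$. Then $Q\subseteq P^+$ for every $\phi$, and $y^+\in Q$ implies $E_{k+1}$. Moreover,
\[
\E_\phi|P^+|\le(\sigma(x,z)+1/L)|P|\le2L^{-0.98}|P|.
\]
By convexity, the conditional probability of $E_{k+1}$ is at least $L^{0.98}|Q|/(2|P|)$. Averaging gives $L^{0.98}\pi/2\le1/k$.
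\end{proof}

Next, $xyz$ is a triangle of an unpopular colour with probability at most $2L^{-2}$. To see this, call a colour \emph{frequent} at a vertex if it joins that vertex to more than $L^{-2}|U_h|$ vertices of $U_h$. Unless $\chi(xy)$ is frequent at both $x$ and $y$, the vertex $z$ completes a triangle with probability at most $L^{-2}$. At most $L^2$ colours are frequent at $x$, and an unpopular colour is frequent at no more than $L^{-4}|P|$ vertices of $P$. So $x$ and $y$ share a frequent unpopular colour with probability at most $L^{-2}$.

Let $U_h'$ consist of the vertices of $U_h$ that form a heavy or anchored pair with at most $L^{-0.6}|P|$ vertices of $P$. By Claim~\ref{cl:heavy},
\begin{equation}\label{eq:discard}
\E\,|U_h\setminus U_h'|\le2L^{-0.13}|U_h|.
\end{equation}
If $z\in U_h'$ and $(x,z)$ is heavy, then $\sigma(x,z)\le L^{-0.6}$, since all vertices counted by $\sigma(x,z)$ form heavy pairs with $z$. The same bound holds if $(x,z)$ is anchored but not heavy. Given $x$ and $z$, the vertex $y$ completes a triangle with probability at most $\sigma(x,z)$. Adding up the three cases, we obtain
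\begin{equation}\label{eq:triangles}
\Pr(z\in U_h'\text{ and $xyz$ is a triangle})\le2L^{-0.73}L^{-0.6}+2L^{-1.23}+2L^{-2}\le3L^{-1.23}.
\end{equation}

It remains to fix the anchors and $P$. By Markov's inequality, the average of $g$ over $U_1\times\dots\times U_i\times P$ is at most $(1+1/(10m))^2$ with probability at least $1/(11m)$. By \eqref{eq:discard}, \eqref{eq:triangles} and the bound on the number of cells, the following hold except with probability $O(mL^{-0.02})=o(1/m)$:
\begin{itemize}
\item $|P|\ge2^{-\sqrt L}|A|$;
\item $|U_h'|\ge(1-L^{-0.1})|U_h|$ for every $h$;
\item $P\times P\times U_h'$ contains at most $L^{-1.21}|P|^2|U_h|$ triangles, for every $h$.
\end{itemize}
Take an outcome with all four properties and put $A'=P$. The size bounds and (b) follow at once. Property (a) holds because $(1+1/(10m))^2/(1-mL^{-0.1})\le1+1/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
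For $1\le i<m$, let $g_i(z_1,\dots,z_i,x)$ count the triangles among these $i+1$ vertices, where those containing $x$ are counted $m-i$ times. Put $\delta=2m^2L^{-1.2}$, $\mu_1=\delta$ and $\mu_{i+1}=(1+1/m)\mu_i+\delta$. For each $i$ in turn, we find disjoint sets $U_1,\dots,U_i,A$ on whose product $g_i$ has average at most $\mu_i$.

For $i=1$, take any two disjoint sets of size $\lfloor N/2\rfloor$. To go from $i$ to $i+1$, apply Lemma~\ref{lem:split} to $g_i$ and replace each $U_h$ by $U_h'$. Let $U_{i+1}$ and the new $A$ be random disjoint subsets of $A'$ of size $\lfloor|A'|/2\rfloor$. Triangles containing both $z_{i+1}$ and $x$ contribute at most $\delta$ to the expected average of $g_{i+1}$. The other triangles contribute exactly the average of $g_i$ over $U_1'\times\dots\times U_i'\times A'$. So some choice gives an average of at most $\mu_{i+1}$.

When $i=m-1$, set $U_m=A$. We have $\mu_{m-1}\le3m\delta\le L^{-1.1}$, and every set has size at least $3^{-m}2^{-L/4}N\ge\sqrt N$.
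\end{proof}

\section{Counting triangle-free blow-ups}\label{sec:blowup}

Lemma~\ref{lem:blowup} concerns complete multipartite subgraphs of a very dense $3$-graph. Related results appear in \cite{CFS}, but we need a bound that improves as the density approaches one. We choose the vertices greedily. The danger is that the remaining candidates become much richer in triangles, and another minimisation prevents this.

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Put $T=mR$, $p=L^{-1.1}$ and $\lambda=1/(100T\log L)$, so that $Tp=o(1)$. Costs are measured relative to $U_1\times\dots\times U_m$. We choose $x_1,\dots,x_T$ in order, with $x_k\in U_{i(k)}$ and $i(k)=\lceil k/R\rceil$.

For $\omega=(v_1,\dots,v_m)$, let $t(\omega)$ be the number of triangles in $\omega$. For $x\in U_i$, let $t_x(\omega)$ be the number of triangles $xv_hv_j$ with $h,j\ne i$. Once $x_1,\dots,x_s$ have been chosen, put
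\[
g_s=(2T-s)\,t+\sum_{k\le s}t_{x_k},\qquad \Phi_s(\Omega)=\E_\Omega\, g_s+\lambda\cost(\Omega).
\]
We maintain a box $\Omega=V_1\times\dots\times V_m$ with two properties. First, $\Phi_s(\Omega)\le2p(T+s)$. Second, no vertex of any $V_j$ forms a triangle with chosen vertices from two distinct parts other than $U_j$. For $s=0$ the whole box qualifies.

Suppose that $s<T$. Replace $\Omega$ by a sub-box that minimises $\Phi_s$, and write $\gamma=\E_\Omega\, g_s$. Since $g_s\ge Tt$,
\[
\gamma\le4Tp,\qquad \E_\Omega\, t\le4p,\qquad \cost(\Omega)\le400T^2p\log L\le400L^{0.98}\log L.
\]
Let $i=i(s+1)$. For $x\in V_i$, let $K_x$ be the set of $\omega\in\Omega$ for which there is a triangle $xx_kv_j$ with $k\le s$ and with $i,i(k),j$ distinct. Let $u(x)=|K_x|/|\Omega|$. The average of $u(x)$ over $V_i$ is at most $\gamma$, and the average of $\E_\Omega\, t_x$ is at most $\E_\Omega\, t$. By Markov's inequality, at least $|V_i|/18$ vertices $x\in V_i$ satisfy
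\begin{equation}\label{eq:choice}
u(x)\le72Tp\qquad\text{and}\qquad \E_\Omega\, t_x\le\tfrac98\,\E_\Omega\, t\le\E_\Omega\, t+p/2.
\end{equation}
Let $x_{s+1}=x$ be any such vertex that has not been chosen before. There are at least $2^{-L^{0.99}}|U_i|$ options. Write $u=u(x)$. The set $\Omega'=\Omega\setminus K_x$ is a box with the second property, so it remains to bound $\Phi_{s+1}(\Omega')$.

Partition $K_x$ into at most $m$ boxes, according to the first coordinate $j$ that gives a triangle. Let $u_j$ be their sizes relative to $\Omega$, and put $\eta=\sum_j u_j\log(1/u_j)$. By concavity and \eqref{eq:choice}, we have $\eta\le72Tp\log(1/p)$, so $\lambda\eta\le0.8p$. By minimality, the average of $g_s$ on the $j$th box is at least $\gamma-\lambda\log(1/u_j)$. Hence
\[
\E_\Omega[g_s\mathbf 1_{K_x}]\ge u\gamma-\lambda\eta.
\]
Since $g_{s+1}=g_s-t+t_x$ and $g_s-t\ge(1-1/T)g_s$, it follows that
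\begin{align*}
(1-u)\,\E_{\Omega'}\,g_{s+1}
&\le\gamma+p/2-(1-1/T)(u\gamma-\lambda\eta)\\
&\le(1-u)\gamma+p/2+4pu+0.8p.
\end{align*}
The cost increases by at most $2u$. As $u=o(1)$ and $\lambda u=o(p)$, we get $\Phi_{s+1}(\Omega')\le\Phi_s(\Omega)+2p$, as required. Multiplying the numbers of options over the $T$ steps proves the lemma.
\end{proof}

\section{Large triangle-free sets}\label{sec:blocks}

We now prove Theorem~\ref{thm:coloured}. Fix the parameters
\[
b=\lceil L^{0.0001}\rceil,\qquad a=\Big\lfloor\frac{L}{b^{10}}\Big\rfloor,\qquad \tau=\frac{\ln b}{10},\qquad m=\Big\lfloor\frac{\tau L}{100a}\Big\rfloor,\qquad R=100ab^2.
\]
Then $3\le m\le L^{0.002}$, $mR\le L^{1.04}$ and $ma=\Omega(L\log L)$.

\subsection{Preparation}

A \emph{block} is a sequence of $a$ disjoint sets of size $b$, called \emph{bags}, such that no triangle meets three of the bags. Given some bags and a vertex $z$ outside them, a colour is \emph{repeated} at $z$ if it joins $z$ to two vertices of the same bag.

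The next lemma finds a block whose conflicts with a given set $Z$ are described by only $a$ sets, and which has few repeated colours. Its main step is the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:block}
Let $W$ and $Z$ be disjoint sets with $|W|\ge N^{1/5}$ and $|Z|\le L^2$, and let $Z$ be partitioned into groups. For distinct $x,y\in W$, put
\[
D(x,y)=\{z\in Z: xyz\text{ is a triangle}\},
\]
and suppose that all these sets have size at most $b^3$. Then there are a block $B_1,\dots,B_a$ in $W$ and sets $D_1,\dots,D_a$, each of the form $D(x,y)$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $D(x,y)=D_k$ whenever $x\in B_k$, $y\in B_l$ and $k<l$.
\item If $D_1\cup\dots\cup D_{k-1}$ contains at least a quarter of a group, then $D_k$ is disjoint from that group.
\item The number of colours repeated at $z$, summed over $z\in Z$, is at most $2a|Z|/b^2$.
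\end{enumerate}
\end{lemma}

\begin{proof}
Given a list of colours $\Lambda(z)$ for each $z\in Z$, let $\kappa(x,x')$ be the number of $z\in Z$ with $\chi(xz)=\chi(x'z)\notin\Lambda(z)$. We first find lists and a set $W_0\subseteq W$ such that
\begin{equation}\label{eq:collision}
\E_{A\times A}\,\kappa\le|Z|/b^4\quad\text{for every $A\subseteq W_0$ with $|A|\ge2^{-ab^5}|W_0|$.}
\end{equation}
Start with empty lists and $W_0=W$. If $A$ violates \eqref{eq:collision}, then for some $x'\in A$ at least $|A|/(2b^4)$ vertices $x\in A$ satisfy $\kappa(x,x')\ge|Z|/(2b^4)$. Replace $W_0$ by the set of these vertices, and add $\chi(x'z)$ to $\Lambda(z)$ for every $z$.

After $s$ rounds, each $x\in W_0$ has $\chi(xz)\in\Lambda(z)$ for at least $s|Z|/(2b^4)$ vertices $z$. So the process stops within $2b^4$ rounds. At the end, $|\Lambda(z)|\le2b^4$ and $|W_0|\ge2^{-3ab^9}|W|\ge N^{1/6}$.

There are at most $M=L^{3b^3}$ possible sets $D(x,y)$. We define $B_k$, $D_k$ and $W_k\subseteq W_{k-1}$ for $k=1,\dots,a$ in turn. By the pigeonhole principle, there is a set $D_k$ such that, for at least $|W_{k-1}|/M$ vertices $y\in W_{k-1}$, the set
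\[
A_y=\{x\in W_{k-1}\setminus\{y\}: D(x,y)=D_k\}
\]
has size at least $|W_{k-1}|/(2M)$. We check below that these sets are large enough for \eqref{eq:collision}. Then, by Markov's inequality, at least a quarter of the $b$-tuples from each such $A_y$ have distinct entries $x_1,\dots,x_b$ with
\begin{equation}\label{eq:bag}
\sum_{j<j'}\kappa(x_j,x_{j'})\le|Z|/b^2.
\end{equation}
By double counting, one tuple of this kind lies in $A_y$ for at least $|W_{k-1}|/(4M(2M)^b)$ vertices $y$. Let $B_k$ be its set of entries.

Starting from the set of these vertices $y$, apply Lemma~\ref{lem:basic}(a) once for each vertex of $B_k$. Apply it also for each vertex of every group of which $D_1\cup\dots\cup D_k$ now contains at least a quarter for the first time. Call the resulting set $W_k$.

Over the whole process, the groups treated in this way have at most $4ab^3$ vertices. Hence every set $W_k$, and every set $A_y$ that we used, has size at least
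\[
(4M)^{-a(b+1)-1}\,2^{-4ab^3}|W_0|\ge2^{-ab^5}|W_0|\ge N^{1/7}.
\]
This justifies the use of \eqref{eq:collision}.

No vertex of $B_k$ forms a triangle with a pair in $W_k$, so the bags form a block. Properties (a) and (b) hold by construction. A colour repeated at $z$ either belongs to $\Lambda(z)$ or contributes to the sum \eqref{eq:bag} for some bag. So the sum in (c) is at most $2b^4|Z|+a|Z|/b^2\le2a|Z|/b^2$.
\end{proof}

\subsection{Replacing the parts by blocks}

\begin{proof}[Proof of Theorem~\ref{thm:coloured}]
Take $U_1,\dots,U_m$ from Lemma~\ref{lem:sparse}. We run $m$ stages. After stage $i$, we will have fixed at most one block in each of $U_1,\dots,U_i$, and a non-empty family $\F_i\subseteq U_{i+1}^R\times\dots\times U_m^R$. Each member $(Y_{i+1},\dots,Y_m)$ of $\F_i$ will have distinct entries and satisfy the following condition:
\begin{equation}\label{eq:cross}
\text{no triangle meets three different sets among the fixed blocks and $Y_{i+1},\dots,Y_m$.}
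\end{equation}
The \emph{density} of $\F_i$ is its relative size in $U_{i+1}^R\times\dots\times U_m^R$. For $i=m$, this product has one element. Lemma~\ref{lem:blowup} provides a family $\F_0$ of density at least $2^{-mRL^{0.99}}\ge2^{-mabL}$.

Call a vertex \emph{live} if it forms no triangle with two vertices from different bags of a single fixed block that does not contain it. Write $X^\circ$ for the set of live vertices in $X$. For $y$ outside the fixed blocks, let $\rep(y)$ be the number of colours repeated at $y$ with respect to all the fixed bags. We measure a member of $\F_i$ by its \emph{value}
\begin{equation}\label{eq:value}
\sum_B\ln(1+|B^\circ|)+\sum_{j>i}a\bigg(\ln\Big(1+\frac{b|Y_j^\circ|}{R}\Big)-\frac{100b}{RL}\sum_{y\in Y_j^\circ}\rep(y)\bigg),
\end{equation}
where $B$ runs over the fixed bags. Let $\Psi_i$ be the least value of a member of $\F_i$, so that $\Psi_0=ma\ln(1+b)$.

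Consider stage $i$ and a member $(Y_i,\dots,Y_m)$ of $\F_{i-1}$. Let $W$ be the set of live vertices $x\in U_i$ with $\rep(x)\le L/100$ that form no triangle with vertices from two different sets among the fixed blocks and $Y_{i+1},\dots,Y_m$. Note that $W$ does not depend on $Y_i$. We say that this member has
\begin{itemize}
\item \emph{type 1} if $|W|\ge N^{1/4}$;
\item \emph{type 2} if $|W|<N^{1/4}$ and $|Y_i\cap W|<R/b$;
\item \emph{type 3} otherwise.
\end{itemize}

\begin{claim}\label{cl:replace}
For a member of type 1, there is a block in $W$ such that fixing this block and deleting $Y_i$ preserves \eqref{eq:cross} and decreases the value by at most $a(2\tau+1)$.
\end{claim}

\begin{proof}
Let $Z$ be the union of the following groups: the sets $B^\circ$ for fixed bags $B$, and the sets $Y_j^\circ$ for $j>i$. Then $|Z|\le mR$. Give each vertex of $B^\circ$ the weight $1/(|B^\circ|+1)$, and each vertex of $Y_j^\circ$ the weight $a/(|Y_j^\circ|+R/b)$. The total weight is at most $ma$, and every vertex has weight at least $1/(200b^2)$.

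For $x\in W$, let $\Lambda(x)$ consist of the colours repeated at $x$ and the colours that join $x$ to a subset of $Z$ of weight greater than $\tau$. Then $|\Lambda(x)|\le L/100+ma/\tau\le L/50$. Lemma~\ref{lem:basic}(b) gives $W'\subseteq W$ with $|W'|\ge N^{1/5}$ such that, for all distinct $x,y\in W'$,
\begin{equation}\label{eq:hits}
\text{$D(x,y)$ has weight at most $\tau$ and contains at most one vertex of each fixed bag.}
\end{equation}
Indeed, if \eqref{eq:hits} failed, then $\chi(xy)$ would lie in both lists. In particular, $|D(x,y)|\le200\tau b^2\le b^3$.

Apply Lemma~\ref{lem:block} to $W'$ and $Z$, and fix the resulting block. Condition \eqref{eq:cross} is preserved by the definition of $W$. All vertices of the new bags are live, so these bags contribute $a\ln(1+b)$ to \eqref{eq:value}. This is at least the term of $Y_i$ that they replace. There are two possible losses in the other terms.

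First, some vertices of $Z$ stop being live. By Lemma~\ref{lem:block}(a), they all lie in $D_1\cup\dots\cup D_a$, so their total weight is at most $a\tau$. Consider a non-empty group that loses $u$ vertices, and put $\nu=|B^\circ|+1$ or $\nu=|Y_j^\circ|+R/b$, as appropriate, with sizes taken before the loss. By \eqref{eq:hits}, each $D_k$ contains at most one vertex of the group in the first case, and at most $\tau\nu/a$ in the second. In both cases this is at most $\nu/2$, so Lemma~\ref{lem:block}(b) gives $u\le3\nu/4$. The logarithm belonging to this group in \eqref{eq:value} therefore drops by
\[
-\ln(1-u/\nu)\le2u/\nu.
\]
Thus the loss in value is at most twice the weight of the lost vertices, which is at most $2a\tau$ in total.

Second, the numbers $\rep(y)$ increase. By Lemma~\ref{lem:block}(c), this costs at most
\[
a\cdot\frac{100b}{RL}\cdot\frac{2amR}{b^2}\le\frac{2a\tau}{b}\le a.\qedhere
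\]
\end{proof}

Keep the members of $\F_{i-1}$ of the most common type, and call this the type of the stage. We define $\F_i$ as follows.

\emph{Type 1.} Delete $Y_i$ from every member, and use Claim~\ref{cl:replace} to choose a block for each resulting tuple. There are at most $N^{ab}=2^{abL}$ blocks. Fix one that is chosen most often, and let $\F_i$ consist of the tuples that chose it. The density is multiplied by at least $2^{-abL}/3$, and $\Psi_i\ge\Psi_{i-1}-a(2\tau+1)$.

\emph{Type 2.} Delete $Y_i$ from every member and fix no block. The density is multiplied by at least $1/3$. Suppose that $\beta R$ vertices $y\in Y_i^\circ$ have $\rep(y)>L/100$. By \eqref{eq:cross}, the other vertices of $Y_i^\circ$ lie in $W$, so $|Y_i^\circ|\le R/b+\beta R$. The term of $Y_i$ in \eqref{eq:value} is then at most $a(\ln(2+b\beta)-b\beta)\le a$. Hence $\Psi_i\ge\Psi_{i-1}-a$.

\emph{Type 3.} Again delete $Y_i$ and fix no block, so that $\Psi_i\ge\Psi_{i-1}-a\ln(1+b)$. Here $|W|\le N^{-1/4}|U_i|$. Given $Y_{i+1},\dots,Y_m$, the proportion of tuples in $U_i^R$ with at least $R/b$ entries in $W$ is at most
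\[
2^RN^{-R/(4b)}\le2^{-20abL}.
\]
So the density is multiplied by at least $2^{20abL}/3$.

Suppose that $s$ stages have type 3. The final density is at most one, so
\[
1\ge2^{-mabL}\cdot2^{-2mabL}\cdot2^{20sabL},
\]
and $s\le3m/20$. It follows that
\[
\sum_B\ln(1+|B^\circ|)=\Psi_m\ge ma\Big(\frac{17}{20}\ln(1+b)-2\tau-1\Big)\ge\frac{ma}2\ln(1+b).
\]
Each bag contributes at most $\ln(1+b)$, so at least $ma/2$ bags contain a live vertex. Choose one live vertex from each of them.

Three chosen vertices from different blocks do not form a triangle, by \eqref{eq:cross}. Neither do three from the same block, by the definition of a block. If exactly two come from the same block, there is no triangle because the third is live. We have found $ma/2=\Omega(L\log L)$ vertices that contain no triangle.
\end{proof}

\section{Open problems}

The growth rate of $r(\HH,K_n^{(3)})$ is still unknown, and the most immediate task is to answer the following question from \cite{CFGY}.

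\begin{question}
Is there an $\varepsilon>0$ such that $r(\HH,K_n^{(3)})\le2^{O(n^{1-\varepsilon})}$?
\end{question}

Sections~\ref{sec:sparse} and~\ref{sec:blowup} already gain a power of $L$. The gain drops to $\log L$ only in Section~\ref{sec:blocks}, because the bags there have size polynomial in $L$ and are never refilled.

Our proof also uses the whole of $\HH$, which is an infinite family. The conclusion of Theorem~\ref{thm:main} fails for some single members, such as $K_4^-$. As suggested in \cite{CFGY}, a natural candidate for subexponential growth is the tight cycle of length $\ell$ minus an edge, with $3\nmid\ell$. Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP} passed from cycles of all lengths to one long cycle by bounding the diameters of tight components. It would be interesting to find a version of that step which is efficient enough for the Ramsey problem.

\end{document}
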